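# A short proof for non-separating out-branchings in digraphs of independence number 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** An out-branching of a digraph is **non-separating** if deleting its arcs leaves a strongly connected digraph. Bang-Jensen, Bessy and Yeo proved that a 2-arc-strong digraph of independence number at most 2 has such a branching when all in-degrees are at least 5, and that 3 suffices for oriented graphs. We give a short proof which covers both cases at once, under a weaker degree condition. The main step is to show that a strong semicomplete digraph on at least five vertices has a non-separating out-branching rooted at $r$ exactly when it has two arc-disjoint out-branchings rooted at $r$.

**Keywords:** non-separating branching; independence number 2; semicomplete digraph; Edmonds' branching theorem.

## 1 Introduction

An **out-tree** is an oriented tree whose arcs all point away from one vertex, its **root**. Given a digraph $D=(V,A)$ and a non-empty set $S\subseteq V$, an **$S$-branching** is a union of vertex-disjoint out-trees of $D$ which cover $V$ and have $S$ as their set of roots. An $\{r\}$-branching is called an **out-branching** rooted at $r$. Write $d^-(X)$ for the number of arcs entering a set $X\subseteq V$. We need the case of two branchings in Edmonds' packing theorem.

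**Theorem 1** (Edmonds [11]; see also [12, Theorem 53.1]). *Let $S_1,S_2$ be non-empty sets of vertices of a digraph $D=(V,A)$. Then $D$ has an $S_1$-branching and an $S_2$-branching which are arc-disjoint if and only if*
$$d^-(X)\ge |\{i : S_i\cap X=\emptyset\}|\quad\text{for every non-empty }X\subseteq V.$$

An **in-branching** is defined by reversing all arcs. Thomassen showed that the existence of arc-disjoint in- and out-branchings with given roots is NP-complete to decide (see [1]), and he proposed the following.

**Conjecture 2** [13]. *Every digraph of sufficiently large arc-connectivity has arc-disjoint in- and out-branchings with any prescribed roots.*

Bang-Jensen, Bessy, Havet and Yeo [2] found such a pair, with unprescribed roots, in every 2-arc-strong digraph of independence number $\alpha(D)\le 2$. A stronger demand is an out-branching $B^+$ which is **non-separating**, meaning that $D\setminus A(B^+)$ is strongly connected. This is the subject of the main theorem of [3].

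**Theorem 3** (Bang-Jensen, Bessy and Yeo [3]). *A 2-arc-strong digraph $D$ with $\alpha(D)\le 2$ has a non-separating out-branching in each of these cases:*

**(i)** *all in-degrees are at least 5;*

**(ii)** *all in-degrees are at least 3 and $D$ has no cycle of length 2.*

We give a short proof of the following more general statement.

**Theorem 4.** *Let $D=(V,A)$ be a 2-arc-strong digraph with $\alpha(D)\le 2$ such that*
$$d^-(X)\ge |X|+2\quad\text{for every }X\subseteq V\text{ with }1\le |X|\le 4. \tag{1}$$
*Then $D$ has a non-separating out-branching.*

To deduce Theorem 3, let $|X|=k$. Then $d^-(X)\ge 5k-k(k-1)$ in case (i), and $d^-(X)\ge 3k-\binom k2$ in case (ii). For $k=1,2,3,4$ these bounds are $5,8,9,8$ and $3,5,6,6$ respectively, so (1) holds.

The proof in [3] is the only earlier one we know of. It rests on a five-part result about semicomplete digraphs. That result in turn uses nice decompositions [5] and the theorem of Bang-Jensen and Yeo [7] on splitting a 2-arc-strong semicomplete digraph into two strong spanning subdigraphs. We replace all of this by a direct argument from Theorem 1. We also need no separate branching construction for digraphs covered by two semicomplete parts, and no path-by-path construction of the strong complement. Besides Theorem 1, we quote only the classical theorems of Camion and of Chen and Manalastas.

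The opening step is kept from [3]: delete a sparse strong spanning subdigraph and examine two initial components of what remains. Lemma 7 below is Corollary 18 of [3], and our two claims condense Claims A–D there. All of these are proved here in full.

Section 2 fixes notation and provides the sparse subdigraph. Section 3 contains the main new ingredient, a description of the roots of non-separating out-branchings in semicomplete digraphs. Theorem 4 is proved in Section 4, and Section 5 closes with an example and a question.

## 2 Terminology and Preliminaries

We use the notation of [4]. Digraphs are finite and have no loops or parallel arcs. Paths and cycles are directed, and a path may be a single vertex. We write $C[a,b]$ for the path from $a$ to $b$ along a cycle $C$, and $D[X]$ for the subdigraph induced by $X$. Two vertices are **adjacent**, or **neighbours**, if some arc joins them. A digraph is **semicomplete** if all pairs of its vertices are adjacent. It is **strong** if it is strongly connected, and **2-arc-strong** if it stays strong after the deletion of any one arc.

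A strong component is **initial** if no arc enters it and **terminal** if no arc leaves it. Every vertex can be reached from an initial component, so a digraph without an out-branching has at least two initial components.

**Theorem 5** (Camion [9]). *A strong semicomplete digraph on at least two vertices has a hamiltonian cycle.*

The strong components of a semicomplete digraph can be ordered so that all arcs from earlier to later components are present. Hence, by Theorem 5, each vertex of the terminal component is the last vertex of a hamiltonian path.

**Theorem 6** (Chen and Manalastas [10]; see [8] for a short proof). *If $D$ is strong and non-hamiltonian and $\alpha(D)=2$, then its vertices can be covered by two cycles whose intersection is empty or a path.*

**Lemma 7** [3]. *Let $D$ be a strong digraph on $n\ge 2$ vertices with $\alpha(D)\le 2$. Then one of the following holds.*

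**(A)** *Two disjoint cycles $C_1,C_2$ cover $V(D)$, and both $D[V(C_1)]$ and $D[V(C_2)]$ are semicomplete.*

**(B)** *There is a strong spanning subdigraph $H$ with at most $n+1$ arcs such that $N_H^+(v)$ and $N_H^-(v)$ are independent in $D$ for every vertex $v$.*

*Proof.* A hamiltonian cycle satisfies (B), so assume that there is none. Then $\alpha(D)=2$ by Theorem 5. Take cycles $C_1,C_2$ as in Theorem 6 with as many common vertices as possible.

Suppose that they meet in a path from $s$ to $t$. Then $H=C_1\cup C_2$ is strong and has $n+1$ arcs. As neither cycle is hamiltonian, the successors $a$ and $b$ of $t$ on $C_1$ and $C_2$ lie outside the common path. If they were adjacent, say by the arc $ab$, then replacing $tb$ by $tab$ in $C_2$ would lengthen the common path. Symmetrically, the two predecessors of $s$ are non-adjacent. All other in- and out-neighbourhoods in $H$ are single vertices, so (B) holds.

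Now let the cycles be disjoint, and suppose that every vertex of $C_1$ has a neighbour on $C_2$. Since $D$ is strong, there are arcs in both directions between the cycles. Start at a vertex of $C_1$ with an out-neighbour on $C_2$, and follow $C_1$ until the next vertex has an in-neighbour on $C_2$. This gives an arc $uv$ of $C_1$ and arcs $ua,bv$ with $a,b\in V(C_2)$. The cycle $C_1[v,u]\,C_2[a,b]\,v$ covers $V(C_1)$ and meets $C_2$ in a path, contrary to our choice. So some vertex of $C_1$ has no neighbour on $C_2$, and $\alpha(D)=2$ forces $D[V(C_2)]$ to be semicomplete. The same holds for $D[V(C_1)]$, which gives (A). ∎

## 3 Roots of non-separating out-branchings in semicomplete digraphs

An out-branching uses no arc entering its root, so the in-neighbours of the root can still reach it after the branching is deleted. This observation is familiar from work on arc-disjoint in- and out-branchings [1, 6]. We shall put all the other vertices on one cycle through the root and let Theorem 1 do the rest. The use of two different roots in Case 2 below adapts a step in the proof of [3, Theorem 19(e)].

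**Theorem 8.** *Let $K=(V,A)$ be a strong semicomplete digraph on at least five vertices and let $r\in V$. Then $K$ has a non-separating out-branching rooted at $r$ if and only if*
$$d^-(X)\ge 2\quad\text{for every non-empty }X\subseteq V\setminus\{r\}. \tag{2}$$

*Proof.* The condition is necessary, since both the branching and its complement must enter $X$.

Assume (2), and put $I=N^-(r)$ and $O=V\setminus(I\cup\{r\})$. There is an arc from $r$ to every vertex of $O$. If $O=\emptyset$, then Theorem 1 gives two arc-disjoint out-branchings rooted at $r$, and either of them is non-separating.

So let $O\neq\emptyset$. As $K$ is strong, some arc leaves the terminal component of $K[O]$, and its head $y$ must lie in $I$. Take a hamiltonian path $u_1\dots u_k$ of $K[O]$ ending at the tail of this arc, and form the cycle
$$C=r\,u_1\dots u_k\,y\,r.$$
Let $Z$ be the set of vertices which cannot be reached from $r$ in $K\setminus A(C)$.

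*Case 1. $Z=\emptyset$.*

In $K\setminus A(C)$, every non-empty set avoiding $r$ is entered by an arc. By (2), every non-empty set avoiding $V(C)$ is entered by at least two. Theorem 1 therefore gives an out-branching $B^+$ rooted at $r$ and a $V(C)$-branching $F$ which are arc-disjoint and lie in $K\setminus A(C)$. Now $K\setminus A(B^+)$ contains $C$, $F$ and all arcs from $I$ to $r$. Every vertex outside $C$ lies in $I$, so this digraph is strong.

*Case 2. $Z\ne\emptyset$.*

All arcs entering $Z$ belong to $C$, and $r,u_2,\dots,u_k\notin Z$. So only $ru_1$ and $u_ky$ can enter $Z$, and by (2) both do. Thus $u_1,y\in Z$ and $u_k\notin Z$; in particular $k\ge 2$. Since $K$ is semicomplete, all arcs from $Z$ to $V\setminus Z$ are present, except possibly $u_1r$ and $yu_k$.

It follows that there is an arc $zv$ with $z\in Z\setminus\{u_1\}$ and $v\notin Z\cup\{r\}$. Indeed, choose a vertex $w\notin\{r,u_1,u_k,y\}$, and take the arc $wu_k$ if $w\in Z$ and the arc $yw$ otherwise.

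By (2), each non-empty $X\subseteq Z$ is entered by at least $2-|X\cap\{u_1,y\}|$ arcs of $K[Z]$. So Theorem 1 gives arc-disjoint out-branchings $F_1$ and $F_2$ of $K[Z]$, rooted at $u_1$ and $y$ respectively. Extend $F_1$ to an out-branching $B^+$ of $K$ rooted at $r$ by adding the arcs
$$ru_1,\qquad zv,\qquad u_1x\ \text{ for all }x\notin Z\cup\{r,v\}.$$

The digraph $K\setminus A(B^+)$ contains the cycle $C'=r\,u_2\dots u_k\,y\,r$. In this digraph, $y$ reaches all of $Z$ along $F_2$, then $v$ by the arc $u_1v$, and every remaining vertex outside $C'$ by a direct arc. Conversely, every vertex other than $u_1$ lies on $C'$ or in $I$, and so reaches $r$. Finally, $u_1$ reaches $r$ through $v$. Hence $B^+$ is non-separating. ∎

**Corollary 9.** *Let $K$ be a strong semicomplete digraph on at least five vertices, at most one of which has in-degree one. Then there is a non-empty set $X\subseteq V(K)$ with $d^-(X)\le 1$ such that every vertex of $X$ is the root of a non-separating out-branching of $K$.*

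*Proof.* Let $X$ be an inclusion-minimal non-empty set with $d^-(X)\le 1$. It exists because $d^-(V(K))=0$. Suppose that (2) fails for some $r\in X$, so that $d^-(Y)\le 1$ for a non-empty set $Y$ avoiding $r$. Then $r\in X\setminus Y$, and $Y\setminus X\neq\emptyset$ by minimality. An arc which enters $X\cap Y$, or runs between $X\setminus Y$ and $Y\setminus X$, enters $X$ or $Y$. Hence
$$d^-(X\cap Y)+|X\setminus Y|\cdot|Y\setminus X|\le 2.$$
So $d^-(X\cap Y)\le 1$, and minimality gives $X\cap Y=\emptyset$. Thus $X$ and $Y$ are disjoint sets of size at most two, each entered by at most one arc. Each of them therefore contains a vertex of in-degree one, a contradiction. The result now follows from Theorem 8. ∎

## 4 Proof of Theorem 4

Let $D=(V,A)$ be 2-arc-strong with $\alpha(D)\le 2$, assume (1), and apply Lemma 7. In case (A), let $H$ consist of $C_1$, $C_2$ and one arc in each direction between them. In case (B), take the subdigraph $H$ given there. In both cases $H$ is strong and spanning.

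Call a vertex **special** if it has in-degree 2 in $H$; all other vertices have in-degree 1 in $H$. In case (A) there is one special vertex on each cycle, and in case (B) there is at most one altogether.

Any out-branching of $D\setminus A(H)$ is non-separating in $D$. So we may assume that $D\setminus A(H)$ has two distinct initial components, with vertex sets $R_1$ and $R_2$. Every arc of $D$ entering $R_1$ or $R_2$ belongs to $H$, and in particular so does every arc between these sets. If $R_i$ contains at most one special vertex, then $d^-(R_i)\le |R_i|+1$. Thus (1) gives
$$|R_i|\ge 5\quad\text{whenever $R_i$ contains at most one special vertex.} \tag{3}$$

**Claim A:** *For $i=1,2$, the set $R_i$ contains at most one special vertex, $D[R_i]$ is semicomplete, and in $H$ no vertex has two in-neighbours or two out-neighbours in $R_i$.*

**Proof of Claim A:** In case (A), one of the two sets, say $R_1$, contains at most one special vertex. By (3), three of its vertices lie on the same cycle, say $C_1$. A vertex of $R_2$ on $C_1$ would be adjacent to all three, necessarily by arcs of $C_1$, which is impossible. So $R_2\subseteq V(C_2)$. Now (3) applies to $R_2$, and the same argument gives $R_1\subseteq V(C_1)$. All three assertions follow.

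In case (B), we have $|R_1|,|R_2|\ge 5$ by (3). As the in- and out-neighbourhoods in $H$ are independent, it is enough to prove that both $D[R_i]$ are semicomplete. Suppose that $R_1$, say, contains two non-adjacent vertices. Every vertex of $R_2$ is adjacent to one of them, so one of them, $x$, has three neighbours in $R_2$. Two of these, $y$ and $y'$, are both in $N_H^+(x)$ or both in $N_H^-(x)$, and hence are non-adjacent. Then every vertex of $R_1$ is adjacent to $y$ or $y'$, and $x$ is adjacent to both. So the total degrees of $x,y,y'$ in $H$ sum to at least $3+6=9$. But $H$ has at most $|V|+1$ arcs and all its total degrees are at least 2, so this sum is at most 8. This contradiction proves Claim A.

A non-special vertex of $R_i$ has in-degree at least 3 in $D$ by (1), so it has at least two in-neighbours in $R_i$. Together with Claim A and (3), this shows that the strong digraphs $D[R_1]$ and $D[R_2]$ satisfy the hypotheses of Corollary 9. Claim A also shows that, in $D$, a vertex outside $R_i$ has at most one out-neighbour in $R_i$, and that $R_1$ is contained in
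$$W=\{v\in V\setminus R_2 : v\text{ has at most one in-neighbour in }R_2\}.$$
Let $K$ be the strong component of $D[W]$ containing $R_1$.

**Claim B:** *Every vertex of $W\setminus R_1$ has at least four in-neighbours in $R_1$. Moreover, $K$ is an initial component of $D[W]$ and satisfies the hypotheses of Corollary 9.*

**Proof of Claim B:** Each vertex of $W$ has at most two neighbours in $R_2$. As $|R_2|\ge 5$, any two vertices of $W$ have a common non-neighbour, and so are adjacent. Thus $D[W]$ is semicomplete. A vertex of $W\setminus R_1$ is adjacent to all of $R_1$ and has at most one out-neighbour there, which gives the first assertion. Consequently $R_1$ reaches every vertex in $D[W]$, so $K$ is initial. Also, a vertex of in-degree one in $K$ must lie in $R_1$ and have in-degree one in $D[R_1]$, so there is at most one such vertex. This proves Claim B.

**Completion of the proof.** Let $X\subseteq V(K)$ be the set given by Corollary 9. It is entered by at most one arc of $K$ and by at least two arcs of $D$. So there is an arc $ur$ with $r\in X$ and $u\notin V(K)$. Since $K$ is initial in $D[W]$, we have $u\notin W$.

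By Corollary 9, $K$ has a non-separating out-branching $B_1^+$ rooted at $r$, and $D[R_2]$ has a non-separating out-branching $B_2^+$. Extend $B_1^+$ to an out-tree spanning $W$ by adding one arc from $R_1$ to each vertex of $W\setminus V(K)$. Extend $B_2^+$ to an out-tree spanning $V\setminus W$ by adding one arc from $R_2$ to each vertex outside $W\cup R_2$. By Claim B and the definition of $W$, there are at least two choices for each added arc. The two out-trees and the arc $ur$ together form an out-branching $B^+$ of $D$.

For every arc $xy\ne ur$ of $B^+$, there is a path from $x$ to $y$ in $D\setminus A(B^+)$. For the arcs of $B_1^+$ and $B_2^+$, this holds because $K\setminus A(B_1^+)$ and $D[R_2]\setminus A(B_2^+)$ are strong. For an added arc $xy$, move within the appropriate one of these two strong digraphs from $x$ to another in-neighbour of $y$, and then to $y$. Since $D\setminus\{ur\}$ is strong, it follows that $D\setminus A(B^+)$ is strong. ∎

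## 5 Remarks and open problems

The last step of the proof checks that the deleted arcs can be bypassed. The same idea underlies the safe spanning trees which [3, Section 5] uses for a different result.

Five vertices are needed in Theorem 8. The digraph $W_1$ of [3] has vertices $r,a,b,y$ and consists of the arc $yr$ and the two out-branchings $\{ra,ab,ay\}$ and $\{rb,by,ya\}$. It is strong and semicomplete, and it satisfies (2). A non-separating out-branching would leave four arcs, which would have to form the unique hamiltonian cycle $rabyr$. However, the other three arcs $rb,ay,ya$ do not form an out-branching.

Condition (1) also holds when all in-degrees are at least 4 and no four vertices span more than ten arcs. On the other hand, an example on six vertices in [3] shows that minimum in-degree 2 does not suffice. This suggests the following question.

**Question 10.** Does every 2-arc-strong digraph $D$ with $\alpha(D)\le 2$ and minimum in-degree at least 3 have a non-separating out-branching?
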